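\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\begin{document}

\title{On facts and reports in the Wigner's friend experiment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How much of an observer-independent fact can survive the Wigner's friend gedanken experiment? I assume that (i) quantum predictions hold for a laboratory containing an observer; (ii) what this observer sees is an absolute event; (iii) a freely chosen setting is uncorrelated with events outside its future light cone. I show that the friend's report can then be forced arbitrarily close to statistical independence from what she saw, with at most 800 measurement settings per party, whatever accuracy is demanded. Previous arguments need a number of settings that diverges with the accuracy. With two distant partners, Wigner himself needs only the two options of Deutsch's experiment: asking his friend, or one interference measurement. With a single partner two options never suffice, since any bit of the report can then agree with an absolute fact in three quarters of the runs.
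\end{abstract}

\subsection*{Two questions about facts}

Two questions can be asked about the result that Wigner's friend sees in her sealed laboratory. The first is {\em whether it can be an absolute fact which her later report reveals}. The second is {\em whether it can be an absolute fact with which her report is correlated at all}.

Brukner~\cite{brukner,brukner2} answered the first question in the negative by combining Deutsch's version of the gedanken experiment~\cite{deutsch} with a Bell test. Bong {\it et al.}~\cite{bong} reached this conclusion without assigning values to unperformed measurements. Their assumptions are known as ``Local Friendliness'', and one friend is enough to contradict them~\cite{wiseman}\footnote{A different argument is due to Frauchiger and Renner~\cite{fr}. For a recent review see Ref.~\cite{review}.}. These theorems leave room for absolute facts that are reported imperfectly, and it has been objected that faithful reporting is an assumption additional to absoluteness~\cite{okon}. The Clauser--Horne--Shimony--Holt test used by Brukner, for example, allows a binary fact to agree with the report in about $79\%$ of the runs.

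The strongest answer to the second question that I know of is due to Moreno {\it et al.}~\cite{moreno}. Using the chained Bell inequality~\cite{chain} with $m$ settings per party, they bound the probability of agreement by
\begin{equation}
\frac12+m\sin^2\frac{\pi}{4m}\approx\frac12+\frac{\pi^2}{16m}. \label{chained}
\end{equation}
This tends to the value for a coin toss, but only as $m\to\infty$. The same limit is taken in the bounds on no-signalling predictions of Barrett, Kent and Pironio~\cite{bkp}, of Colbeck and Renner~\cite{cr} and of Augusiak {\it et al.}~\cite{augusiak}. Alternatively, one can let the number of parties grow~\cite{dhara}. One might therefore suspect that a bounded number of free choices always leaves a fixed residue of absolute fact.

I will show that it does not. I first reduce the problem to one about functions that are additive on orthogonal projectors, and derive two rules that such functions obey. I then arrange arbitrarily many applications of these rules within a fixed number of measurements. As the accuracy increases, the shared state and the number of outcomes grow, but the number of settings does not. Finally, I return to Deutsch's experiment, in which Wigner has just two options, and show that these suffice with two distant partners and not with one.

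\subsection*{What is an absolute fact?}

The friend measures a $d$-level system in the basis $|1\rangle,\dots,|d\rangle$. From outside, her measurement is the isometry $|i\rangle\mapsto|i\rangle|\mbox{knows } i\rangle$. Wigner then chooses a setting $x$ and obtains an outcome $a$. For $x=1$ he opens the door, and $a$ is the friend's report. For $x\neq1$ he undoes the isometry and measures the system together with auxiliary systems that he keeps outside. At space-like separation an ordinary observer, Bob, chooses a setting $y$ and obtains an outcome $b$. Quantum theory predicts a distribution $p(a,b|x,y)$.

If what the friend saw is an absolute event $c$, there is a joint distribution with
\begin{equation}
\sum_c P(a,b,c|x,y)=p(a,b|x,y). \label{aoe}
\end{equation}
Assumption (iii), called Local Agency in Ref.~\cite{wiseman}, requires
\begin{equation}
\sum_b P(a,b,c|x,y)=P(a,c|x),\qquad \sum_a P(a,b,c|x,y)=P(b,c|y). \label{la}
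\end{equation}
In particular, the distribution $P(c)$ does not depend on the settings. I call any $P$ satisfying (\ref{aoe}) and (\ref{la}) a {\em model}. Local Friendliness demands in addition that $a=c$ when $x=1$. I do not demand this, and $c$ may be any variable with finitely many values. The distance
\begin{equation}
D=\frac12\sum_{a,c}\Big|P(a,c|x=1)-\frac1d P(c)\Big| \label{D}
\end{equation}
vanishes exactly when the report is uniformly distributed and independent of the fact.

\medskip\noindent
{\em Result 1. For all integers $d,n\geq2$ there is an experiment of this kind, with at most $800$ settings each for Wigner and Bob and a maximally entangled state of local dimension $d\,2^{n(n+1)}$, for which every model satisfies}
\begin{equation}
D\leq(d-1)\,2^{-n}. \label{main}
\end{equation}

For a binary record, the probability of agreement is thus at most $\frac12+2^{-n}$. In contrast to (\ref{chained}), the right-hand side can be made arbitrarily small at a fixed number of settings\footnote{The second quantifier of Ref.~\cite{moreno}, the non-absoluteness fraction, also tends to its maximum. Suppose that $p$ is a mixture of a locally friendly distribution, with weight $q$, and a no-signalling one. Taking $c$ to be a fair coin in the second component gives a model with agreement $(1+q)/2$. Hence $q\leq2^{1-n}$.}. Since $c$ is arbitrary, the result also gives the conclusion of Colbeck and Renner for a maximally entangled state with a bounded number of settings: no variable compatible with free choice improves appreciably on the quantum prediction for $a$.

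To prove it, let Wigner's side and Bob's side each have the Hilbert space ${\cal H}$, and let them share the maximally entangled state $\sum_k|k\rangle|k\rangle/\sqrt{\dim{\cal H}}$. By a {\em context} I mean the set of all sums of the projectors of one projective measurement. Any set of commuting projectors generates a context. The settings of both parties will be one and the same list of contexts, all of whose projectors are real matrices.

Suppose that Wigner's context $x$ contains the projector $U$ and Bob's context $y$ contains $V$. Both events occur with probability $\tau(UV)$, where $\tau$ is the normalized trace. Exactly one of them therefore occurs with probability $\tau[(U-V)^2]$. Let $T^W_{c,x}(U)$ be the probability, in a model, that the fact is $c$ and Wigner finds $U$. By (\ref{la}) it does not depend on $y$. Defining $T^B_{c,y}(V)$ likewise for Bob, we have
\begin{equation}
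\sum_c\big|T^W_{c,x}(U)-T^B_{c,y}(V)\big|\leq\tau[(U-V)^2]. \label{compare0}
\end{equation}
Setting $V=U$ shows that $T^W_{c,x}(U)=T^B_{c,y}(U)$ for all contexts $x,y$ that contain $U$. I denote this common value by $T_c(U)$. It is a {\em frame function} on the list, meaning that $T_c(U+V)=T_c(U)+T_c(V)$ whenever $U$ and $V$ are orthogonal and lie in a common context\footnote{The use of perfect correlations to derive non-contextuality from locality goes back to Refs.~\cite{hr,stairs}.}. Moreover, for any two projectors in the list,
\begin{equation}
\sum_c|T_c(U)-T_c(V)|\leq\tau[(U-V)^2]. \label{compare}
\end{equation}

The right-hand side is quadratic in $U-V$. If $T_c$ were linear in the projector, the left-hand side would be of first order, and a small difference $U-V$ would force $T_c$ to be nearly unbiased. Gleason's theorem~\cite{gleason} gives linearity from the set of all contexts, and a finite set gives it to any prescribed accuracy~\cite{hp}. What is needed here is one exact instance of linearity, at an arbitrarily small angle, from a number of contexts that does not depend on the angle.

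\subsection*{Two rules for frame functions}

Let $T$ be a frame function. The space ${\cal H}$ will be a tensor product. As an argument of $T$, a unit vector or a subspace of some of the factors stands for the projector onto it, tensored with the identity on the remaining factors. The {\em basis context}, that of the standard product basis of ${\cal H}$, will always be in the list.

For distinct standard basis vectors $u,v$ of some of the factors, and for $0\leq t\leq1$, put
\begin{align}
w^\pm_{uv}(t)&=\sqrt t\,u\pm\sqrt{1-t}\,v,\\
g_{uv}(t)&=\tfrac12\big[T(w^+_{uv}(t))+T(w^-_{uv}(t))\big]-t\,T(u)-(1-t)\,T(v). \label{g}
\end{align}
This measures a departure from linearity: it would vanish if $T$ were linear. Since $g_{uv}(0)=g_{uv}(1)=0$, I extend $g_{uv}$ periodically and read all parameters $t$ modulo 1. Directly from the definition,
\begin{equation}
g_{vu}(t)=g_{uv}(-t). \label{flip}
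\end{equation}

\medskip\noindent
{\em The square rule. Given distinct basis vectors $u,u',v,v'$ and a value $t$, there are $8$ sets of commuting projectors, supported on the span of the four vectors, whose presence in the contexts implies}
\begin{equation}
g_{uv}(t)+g_{u'v'}(t)=g_{uv'}(t)+g_{u'v}(t). \label{square}
\end{equation}
{\em The addition rule. Given distinct basis vectors $u,v$, values $t,r$, and a further tensor factor $Q$ of dimension two, there are $48$ sets of commuting projectors, supported on $\mathrm{span}(u,v)\otimes Q$, whose presence in the contexts implies}
\begin{equation}
g_{uv}(t)+g_{uv}(r)=g_{uv}(t+r). \label{add}
\end{equation}

Both rules come from one observation. Let $E$ and $E'$ be orthogonal real planes, and let $\sigma$ act as $+1$ on $E$ and as $-1$ on $E'$. For a unit vector or a plane $X$ in $E\oplus E'$, write $[X]=T(X)+T(\sigma X)$. If $w,w'$ is an orthonormal basis of a plane $W$, then
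\[
[W]=[w]+[w'].
\]
I call this a {\em splitting}. It uses two commuting sets, $\{w,w'\}$ and $\{\sigma w,\sigma w'\}$.

For an isometry $O:E\to E'$, consider the plane
\[
W(t,O)=\{\sqrt t\,e+\sqrt{1-t}\,Oe:\ e\in E\}.
\]
Let $S$ be a reflection of $E$, with unit eigenvectors $Se_\pm=\pm e_\pm$, and put $w_\pm=\sqrt t\,e_\pm+\sqrt{1-t}\,Oe_\pm$. Then $w_+,w_-$ is an orthonormal basis of $W(t,O)$, while $w_+,\sigma w_-$ is one of $W(t,OS)$. As $[\sigma w_-]=[w_-]$, two splittings give
\begin{equation}
[W(t,O)]=[W(t,OS)]. \label{reflect}
\end{equation}
Every orthogonal map of a plane is a product of at most two reflections. Hence $[W(t,O)]=[W(t,O')]$ follows, for any $O$ and $O'$, from at most four splittings.

For the square rule take $E=\mathrm{span}(u,u')$ and $E'=\mathrm{span}(v,v')$. Let $Ou=v$ and $Ou'=v'$, and let $S$ exchange $u$ and $u'$. Splitting each side of (\ref{reflect}) along $e=u$ and $e=u'$ gives
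\[
[w^+_{uv}(t)]+[w^+_{u'v'}(t)]=[w^+_{uv'}(t)]+[w^+_{u'v}(t)].
\]
The terms of (\ref{g}) that are linear in $t$ are the same on both sides of (\ref{square}), so the rule follows. We have used four splittings, that is, 8 sets.

For the addition rule take $0\leq t,r<1$, and let $E$ and $E'$ be the real planes spanned by $u\otimes e_1,u\otimes e_2$ and by $v\otimes e_1,v\otimes e_2$, where $e_1,e_2$ is the basis of $Q$. Identify both planes with $\mathbb{R}^2$, and write $\alpha_k(t)=w^+_{uv}(t)\otimes e_k$. The projector onto $W(t,1)$ is that onto $w^+_{uv}(t)$, tensored with the identity on $Q$. Two splittings give
\[
[W(t,1)]+[W(r,1)]=[\alpha_1(t)]+[\alpha_2(r)]+[\alpha_2(t)]+[\alpha_1(r)].
\]
The first two vectors on the right are orthonormal, and so are the last two. The planes they span also have the orthonormal bases
\[
\beta_\pm=\frac{\alpha_1(t)\pm\alpha_2(r)}{\sqrt2},\qquad
\gamma_\pm=\frac{\alpha_2(t)\mp\alpha_1(r)}{\sqrt2},
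\]
respectively. Four further splittings therefore turn the sum into $[\beta_+]+[\gamma_+]+[\beta_-]+[\gamma_-]$.

The components of $\beta_\pm$ and $\gamma_\pm$ in $E$ are the columns of
\[
\frac1{\sqrt2}\begin{pmatrix}\sqrt t&\mp\sqrt r\\ \pm\sqrt r&\sqrt t\end{pmatrix}=\sqrt{\bar t}\,R_\pm,\qquad \bar t=\frac{t+r}2,
\]
where $R_\pm$ is a rotation. In the same way, their components in $E'$ are the columns of $\sqrt{1-\bar t}\,R'_\pm$ for a rotation $R'_\pm$. (If a matrix vanishes, any rotation will do.) Thus $\beta_\pm,\gamma_\pm$ is an orthonormal basis of $W(\bar t,O_\pm)$, with $O_\pm=R'_\pm R_\pm^{-1}$. After eight splittings in all,
\begin{equation}
[W(t,1)]+[W(r,1)]=[W(\bar t,O_+)]+[W(\bar t,O_-)]. \label{mid}
\end{equation}
Eight more give the same relation, with some $O'_\pm$, for any $t',r'\in[0,1]$ with $t'+r'=t+r$. By (\ref{reflect}), another eight identify the two right-hand sides. The linear terms in (\ref{g}) again agree, so
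\[
g_{uv}(t)+g_{uv}(r)=g_{uv}(t')+g_{uv}(r').
\]
Choosing $(t',r')=(t+r,0)$ if $t+r\leq1$, and $(t+r-1,1)$ otherwise, gives (\ref{add}). We have used 24 splittings, that is, 48 sets.

\subsection*{Doubling in parallel}

Additivity implies linearity over the rational numbers, a step familiar from Gleason-type theorems~\cite{busch,cfmr}. In our case, if $2^nt$ is an integer, then $n$ uses of the addition rule give $2^ng_{uv}(t)=g_{uv}(2^nt)=0$. These uses involve non-commuting projectors, however, so the number of contexts grows with $n$. I will instead move each doubling to a tensor factor of its own.

The saving comes from the following remark. {\em Suppose that each of several identities follows from $K$ commuting sets, and that every projector used for one identity commutes with every projector used for any other. Then $K$ contexts suffice for all of them together.} Indeed, the first sets of all the identities generate one context, the second sets another, and so on. This applies to identities supported on orthogonal subspaces, and also to identities on different tensor factors.

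Put $N=2^n$ and
\[
{\cal H}={\cal R}_0\otimes\bigotimes_{j=1}^n({\cal R}_j\otimes Q_j).
\]
Here ${\cal R}_0$ is the friend's system, with basis $|i\rangle$, $i=1,\dots,d$. For $j\geq1$, the register ${\cal R}_j$ has a basis labelled by the integers modulo $N$, and $Q_j$ is a qubit. Define
\begin{equation}
t_j=2^{j-1}\Big(\frac12+\frac1N\Big)\ \mathrm{mod}\ 1,\qquad j=1,\dots,n+1.
\end{equation}
All of these are multiples of $1/N$, and $t_{n+1}=0$.

For a basis vector $u$ of some registers other than ${\cal R}_j$, write $u_k=u\otimes|k\rangle_j$. For a multiple $t$ of $1/N$, define
\begin{equation}
G^j_u(t)=\sum_{k\ \mathrm{mod}\ N}g_{u_ku_{k+1}}(kt). \label{G}
\end{equation}
This quantity is the one that will be passed from register to register\footnote{The reason for the definition is the following. If $\{\cdot\}$ denotes the fractional part and $0\leq t<1$, then $\sum_k\{kt\}(|k\rangle\langle k|-|k+1\rangle\langle k+1|)$ equals $t$ times the identity, minus a diagonal projector. Thus $G^j_u(t)$ measures the failure of linearity on a multiple of the identity of ${\cal R}_j$, and this operator is common to all registers. That such multiples can be built from a fixed number of projectors is known from Ref.~\cite{krs}. It was used for self-testing in Ref.~\cite{mps}, where the devices are assumed to obey quantum theory. The models considered here need not do so.}.

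Let $u,v$ be two such basis vectors of the same registers. Apply the square rule to the pairs $(u_k,v_{k+1})$ and $(v_k,u_{k+1})$, with parameter $kt$. Using (\ref{flip}), we get
\[
g_{u_kv_k}(kt)+g_{u_{k+1}v_{k+1}}(-kt)=g_{u_ku_{k+1}}(kt)+g_{v_kv_{k+1}}(-kt).
\]
Now sum over $k$. After shifting the index in the second term, the addition rule turns the left-hand side into
\[
\sum_k\big[g_{u_kv_k}(kt)+g_{u_kv_k}(-(k-1)t)\big]=\sum_kg_{u_kv_k}(t)=g_{uv}(t).
\]
The last equality is additivity of $T$ over the basis of ${\cal R}_j$. Hence
\begin{equation}
g_{uv}(t)=G^j_u(t)+G^j_v(-t). \label{strip}
\end{equation}

I use this identity in $n$ stages. In stage $j$, the addition rule is always applied with the qubit $Q_j$.

In stage 1, take $u=|i\rangle$ and $v=|i+1\rangle$ in ${\cal R}_0$, for each $i<d$, and take $t=t_1$. The addition rule, applied to each term of (\ref{G}), gives $G^1_i(-t_1)=-G^1_i(t_1)$. Therefore
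\begin{equation}
g_{i,i+1}(t_1)=G^1_i(t_1)-G^1_{i+1}(t_1). \label{first}
\end{equation}

In stage $j\geq2$, take $u=|i,l\rangle$ and $v=|i,l+1\rangle$ in ${\cal R}_0\otimes{\cal R}_{j-1}$, and $t=lt_j$. Summing (\ref{strip}) over $l$ and shifting the index in the second term, we find for every $i$
\begin{align}
G^{j-1}_i(t_j)&=\sum_l\big[G^j_{(i,l)}(lt_j)+G^j_{(i,l)}(-(l-1)t_j)\big]\nonumber\\
&=\sum_lG^j_{(i,l)}(t_j)=G^j_i(t_j). \label{copy}
\end{align}
The second equality is the addition rule, applied to each term of (\ref{G}). The third is additivity of $T$ over the basis of ${\cal R}_{j-1}$.

Finally, on each register $j=1,\dots,n$, the addition rule with the qubit $Q_j$, applied term by term, gives the doubling
\begin{equation}
2\,G^j_i(t_j)=G^j_i(t_{j+1}). \label{double}
\end{equation}
Alternating (\ref{double}) and (\ref{copy}), we obtain $2^nG^1_i(t_1)=G^n_i(t_{n+1})=0$. By (\ref{first}),
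\begin{equation}
g_{i,i+1}(t_1)=0\qquad(i=1,\dots,d-1). \label{zero}
\end{equation}

Let us count the contexts. In stage $j$, regard the basis vectors $|l\rangle|k\rangle$ of ${\cal R}_{j-1}\otimes{\cal R}_j$ as the vertices of a grid. For $j\geq2$ there is one grid for each $i$, and these lie in orthogonal subspaces. The stage uses the following.
\begin{enumerate}
\item The square rule, once on each square of the grid. Since $N$ is even, squares with the same parities of $l$ and $k$ are disjoint. This takes $4\times8$ sets.
\item The addition rule, once on each edge. Parallel edges whose starting coordinates have the same parity are disjoint. The two directions together take $4\times48$ sets.
\item The summations over a basis in (\ref{strip}) and (\ref{copy}). Besides the basis context, the first needs the vectors $w^\pm_{u_kv_k}(t)$, which form one commuting set for each sign and each parity of $l$. The second needs the vectors $w^\pm_{u_ku_{k+1}}(kt_j)$, which form one set for each sign and each parity of $k$. This takes 8 sets.
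\end{enumerate}
One stage thus needs at most 232 sets.

For $j\geq2$, every projector of stage $j$ is the product of some $|i\rangle\langle i|$ with a projector on ${\cal R}_{j-1}\otimes{\cal R}_j\otimes Q_j$. Hence all even stages commute with one another, and so do all odd stages other than the first. All stages together need at most $3\times232=696$ contexts. The doublings (\ref{double}) for different $j$ commute for the same reason. They need $2\times48=96$ contexts in all, 48 for each parity of $k$.

I add four more: the basis context; the context of the projectors $|i\rangle\langle i|$, which is the setting $x=1$; and, for each parity of $i$, the context generated by the orthogonal pairs $w^-_{i,i+1}(t_1)$ and $w^+_{i,i+1}(1-t_1)$. The total is at most 796, {\em independently of $n$ and $d$}.

It remains to use (\ref{zero}) with $T=T_c$. Let $U$ and $V$ be the projectors onto $w^+_{i,i+1}(t_1)$ and $w^+_{i,i+1}(1-t_1)$. Both are in the list, $U$ by item 3 of stage 1. The last two contexts give
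\[
T_c(w^-_{i,i+1}(t_1))=T_c(i)+T_c(i+1)-T_c(V).
\]
Inserting this and $t_1=\frac12+\frac1N$ into (\ref{g}), we see that (\ref{zero}) reads
\begin{equation}
T_c(U)-T_c(V)=\frac2N\big[T_c(i)-T_c(i+1)\big]. \label{linear}
\end{equation}
On the other hand, $U-V=\frac2N(|i\rangle\langle i|-|i+1\rangle\langle i+1|)$, so that $\tau[(U-V)^2]=8/(N^2d)$. Now (\ref{compare}) yields
\[
\sum_c|T_c(i)-T_c(i+1)|\leq\frac4{Nd}.
\]
Since $T_c(i)=P(a=i,c|x=1)$ and $\sum_iT_c(i)=P(c)$,
\[
D\leq\frac1{2d}\sum_{i,i'}\sum_c|T_c(i)-T_c(i')|\leq\frac2{Nd^2}\sum_{i,i'}|i-i'|=\frac{2(d^2-1)}{3Nd}\leq\frac{d-1}N.
\]
This proves Result 1.

The conclusion does not depend on perfect statistics. Suppose that, for every pair of settings, the observed distribution is within $\eta$ of $p$ in total variation. Define $T_c(U)$ as $T^W_{c,x}(U)$ for the first context $x$ that contains $U$. Let $U$ range over mutually orthogonal projectors common to two contexts $x$ and $x'$. A single run can violate the perfect correlation for at most two of them, so comparison with Bob's setting $y=x$ gives
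\[
\sum_{c,U}|T^W_{c,x}(U)-T^W_{c,x'}(U)|\leq4\eta.
\]
Each of (\ref{first}), (\ref{copy}) and (\ref{double}) is a combination, with bounded coefficients, of additivity relations on a bounded number of such orthogonal families. Each therefore holds with an error $O(\eta)$, summed over $c$ and $i$, with a universal constant. The errors on register $j$ enter (\ref{zero}) with weight $O(2^{-j})$, so (\ref{zero}) and (\ref{linear}) also hold up to $O(\eta)$. The bound (\ref{compare}) changes by $O(\eta)$ as well. We obtain $D\leq(d-1)2^{-n}+O(d\,2^n\eta)$, which is $O(d\sqrt\eta)$ if $2^n$ is of order $\eta^{-1/2}$.

\subsection*{Deutsch's experiment with one and with two partners}

In Deutsch's experiment the friend records one bit, and Wigner has two options. He can ask her ($x=1$). Or he can perform the interference measurement ($x=2$), whose outcome $s=\pm$ corresponds to the states
\[
|\psi_\pm\rangle=\frac1{\sqrt2}\big(|1\rangle|\mbox{knows }1\rangle\pm|2\rangle|\mbox{knows }2\rangle\big).
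\]
Operations on an observer are the demanding part of the gedanken experiment, so it matters whether these two are enough. Let there be two distant partners, Bob and Carol, both ordinary observers. Local Agency now says that the joint distribution of $c$ and the outcomes of any subset of the three parties is independent of the settings of the others.

\medskip\noindent
{\em Result 2. For every $n\geq2$ there is an experiment in which Wigner has only the two options above, Bob has at most $800$ settings and Carol at most $1600$, and for which every model satisfies $D\leq2^{-n}$.}
\medskip

Give Bob and Carol the space ${\cal H}$ of the previous section, with $d=2$. Let the friend's spin and their two registers ${\cal R}_0$ be in the state $(|111\rangle+|222\rangle)/\sqrt2$, and let their other factors be maximally entangled. Bob uses the list of contexts constructed above. Carol uses this list and its image under $Z=|1\rangle\langle1|-|2\rangle\langle2|$ on ${\cal R}_0$.

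If Wigner chooses $x=2$ and finds $s=+$, Bob and Carol share the maximally entangled state. If he finds $s=-$, they share the same state up to $Z$ on Carol's side. In either case one half of Carol's list reproduces, together with Bob's, the statistics of Result 1. Local Agency implies that (\ref{la}) holds between Bob and Carol conditionally on $s$. The proof of Result 1 therefore applies for each $s$, with Bob in the place of Wigner. Let $b$ be Bob's outcome in the basis of ${\cal R}_0$. Averaging over $s$ gives
\[
\frac12\sum_{b,c}\Big|P(b,c|x=2)-\frac12P(c)\Big|\leq2^{-n}.
\]
By Local Agency, the distribution of $(b,c)$ is the same for $x=1$. But for $x=1$ the friend's report equals $b$ with certainty. This proves Result 2.

The second partner cannot be dispensed with.

\medskip\noindent
{\em Result 3. Let Wigner have two settings and a single partner, who may have any number of settings. For any finite-dimensional state, any measurements, and any function $f(a)=\pm1$ of Wigner's outcome for $x=1$, there is a model in which $c=f(a)$ with probability $3/4$.}
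\medskip

We may assume that the state is pure, by giving the purifying system to Bob. Let $\rho$ be the reduced state on Wigner's side, and define for Hermitian operators
\[
\langle X,Y\rangle=\mathrm{tr}(X\sqrt\rho\,Y\sqrt\rho).
\]
This form is symmetric and positive semidefinite, and $\langle X,Y\rangle\geq0$ for $X,Y\geq0$. If $-1\leq X\leq1$, then $\langle 1-X,1+X\rangle\geq0$, and so $\langle X,X\rangle\leq1$.

Let $A_a$ and $A'_k$ be Wigner's effects for $x=1$ and $x=2$. Fix $y$, and let $B_b$ be Bob's effects, transposed in the Schmidt basis. Then $p(a,b|1,y)=\langle A_a,B_b\rangle$ and $p(k,b|2,y)=\langle A'_k,B_b\rangle$. The numbers $\mu(a,k)=\langle A_a,A'_k\rangle$ form a probability distribution that does not depend on $y$\footnote{It is the distribution obtained when Bob performs the ``pretty good measurement'' for $k$; see Ref.~\cite{bk}. The Cauchy--Schwarz step below is that of Tsirelson's bound~\cite{tsirelson}.}.

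Consider the network whose vertices are the outcomes $a$, $k$ and $b$. The edge $ab$ has capacity $p(a,b|1,y)$ and the edge $kb$ has capacity $p(k,b|2,y)$, in either direction. Prescribe the supply $\frac12\sum_kf(a)\mu(a,k)$ at $a$, the supply $-\frac12\sum_af(a)\mu(a,k)$ at $k$, and zero at $b$. The supplies sum to zero. By Gale's theorem~\cite{gale}, a flow with these supplies exists if, for every set of vertices, the net supply is at most the capacity of the edges leaving the set.

Given a set of vertices, let $X=\sum_a\pm A_a$, $Y=\sum_k\pm A'_k$ and $B=\sum_b\pm B_b$, with the plus sign for members of the set. Let $q=(1-\langle X,Y\rangle)/2$ be the $\mu$-probability that exactly one of $a$ and $k$ is a member. The net supply of the set is at most $q/2$. By the Cauchy--Schwarz inequality, the capacity of the edges leaving it is
\[
1-\tfrac12\langle X+Y,B\rangle\geq1-\tfrac12\sqrt{2+2\langle X,Y\rangle}=1-\sqrt{1-q}\geq\frac q2.
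\]
The flow therefore exists for each $y$. Let $\delta(a,b|1,y)$ be the flow from $a$ to $b$, and $\delta(k,b|2,y)$ the flow from $b$ to $k$. For $c=\pm1$, put $P=\frac12(p+c\,\delta)$. This is non-negative and satisfies (\ref{aoe}). Wigner's marginals do not depend on $y$, because the supplies do not. Bob's marginals do not depend on $x$, because the flow is conserved at $b$. Finally, $\sum_{a,b}f(a)\delta(a,b|1,y)=\frac12$, so $c=f(a)$ with probability $3/4$. This proves Result 3. With one friend and one partner, no refinement of a two-setting test can thus take the $79\%$ mentioned at the outset below $75\%$.

Nor can Results 1 and 2 be sharpened to exact independence in a single finite experiment. Represent the measurements by projectors acting on a pure state $|\psi\rangle$. Let $F$ be the $\pm1$-valued observable of the report, and let $\Pi$ be the product of the parties' projectors for given settings and outcomes. The numbers $\delta=\mathrm{Re}\langle\psi|\Pi F|\psi\rangle$ obey the no-signalling conditions, and they vanish whenever $p=\|\Pi|\psi\rangle\|^2$ does. As there are finitely many of them, $\lambda|\delta|\leq p$ for some $\lambda>0$. Then $\frac12(p+c\lambda\delta)$ is a model with agreement $(1+\lambda)/2$.\footnote{This is related to the fact that non-local extremal no-signalling boxes have no quantum realization~\cite{rthh}.} I have not tried to optimize the number 800. For one partner, the least number of Wigner's settings for which $D$ can be made arbitrarily small lies between 3 and 800, and I do not know its value.

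What does this mean for the status of facts? One can keep them absolute by giving up Local Agency, as Bohm's theory does, or by denying that quantum predictions apply to the friend, as collapse models do. One cannot keep them by the milder concession that reports are somewhat unreliable. In the experiment of Result 2, Wigner only asks his friend or performs one interference measurement, and all parties together choose their settings with fewer than two dozen bits per run. Yet an absolute fact about what the friend saw would have to be independent, to any accuracy fixed in advance, of what she says she saw. Such a fact could hardly be called her observation. This strengthens the case for Brukner's conclusion that her record is a fact only in relation to her.

\end{document}
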